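\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\g}{\mathfrak g}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf 2T Physics, Supertwistors and Exact Quantization}\\[4pt]
{\Large\bf of the Superparticle on AdS$_4\times S^7$ and AdS$_7\times S^4$}

\vskip1cm
{\bf Abstract}
\end{center}

In two-time (2T) physics, superspace and supertwistors are two gauges of one
worldline theory. This is known for the conformal superparticles in flat space
and for AdS$_5\times S^5$. The same construction fails for AdS$_4\times S^7$ and
AdS$_7\times S^4$, where supertwistor actions for the supergravity multiplets
have been available only at zero Kaluza-Klein mass. It is shown that the
eleven-dimensional superparticle on these two spaces, with any nonzero angular
momentum on the sphere and to all orders in the fermions, is a gauge of a 2T
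theory on a cone in $11+2$ dimensions. Kappa symmetry fixes the ratio of the radii
to be the ratio of the spinor dimensions. Another gauge gives six constrained
supertwistors with a local SU$(2|4)$. The model is quantized exactly. Its
spectrum consists of every Kaluza-Klein supermultiplet once, the singleton, and
the trivial representation. Up to an outer automorphism, these are also shown to
be the only irreducible unitary positive energy representations that obey the
quadratic constraint on the global current, whatever covariant ordering is used.

\section{2T physics and AdS$\times S$}

2T physics adds one time and one space dimension to the phase space of a particle,
together with a local Sp$(2,R)$ that can remove them in many ways \cite{conf}.
Spacetime supersymmetry enters through a supergroup element coupled to the angular
momentum \cite{super2t}. Bars showed \cite{bars} that for $d=3,4,6$ one gauge of
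this theory is the flat superparticle, while another is the supertwistor model of
Penrose and Ferber \cite{twistor}. Quantization in the second gauge gives the
oscillator construction of one superconformal multiplet, the singleton (also called
doubleton). Other 1T systems and dimensions were treated later \cite{picon}.

The supergroups OSp$(8|4)$, SU$(2,2|4)$ and OSp$(8^*|4)$ of \cite{bars} also act on
the three maximally supersymmetric AdS$\times S$ vacua. It was suggested there that
coupling an internal angular momentum could describe these vacua while keeping
kappa symmetry. For AdS$_5\times S^5$ the program has been carried out. The 2T model
is in \cite{hidden}, supertwistor forms are in \cite{string,tw2t,uvarov}, and the
superparticle was quantized exactly in \cite{kazama}.

The two eleven-dimensional vacua have resisted. The analogous 2T model does not
give the supergravity spectrum \cite{tw2t}. Cederwall \cite{ced} found twistors
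for the massive bosonic particle in AdS$_4$ and AdS$_7$. He noted that their second
class constraints hinder quantization, and left the sphere and supersymmetry open.
Arvanitakis, Barns-Graham and Townsend \cite{abt} found supertwistor actions in
which the AdS$_4$ and AdS$_7$ superisometries are linear, but only for zero mass,
that is, without motion on the sphere. The eleven-dimensional supertwistor
quantization of \cite{bandos} is for flat space. To our knowledge the full
superparticle on these two vacua has not been quantized.

In this paper we establish the following for both vacua.
\begin{enumerate}
\item The superparticle is a gauge of a 2T model on a cone. The model has kappa
symmetry for exactly one opening angle, which is the one required by supergravity.
\item Another gauge is a supertwistor model with quadratic constraints and a linear
action of the whole supergroup.
\item The quantum states form $\bigoplus_{k\geq0}\mathcal H_k$, where $\mathcal H_k$
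is the space of O$(k)$ or USp$(2k)$ singlets in an oscillator Fock space. The
multiplet of \cite{bars} is $k=1$, that of \cite{abt} is $k=2$, and $k\geq2$ is the
complete Kaluza-Klein spectrum.
\item Imposing the constraint covariantly on the global current selects the same
list, up to an outer automorphism, and gives the Casimirs in closed form.
\end{enumerate}
The multiplets $\mathcal H_k$ and their identification with the supergravity modes
are due to G\"unaydin, van Nieuwenhuizen and Warner \cite{gw,gnw}. What is new in
item 3 is their derivation from the worldline action. The method of moving the
dynamics into the group element is that of \cite{bars,tw2t}.

\section{1T superparticle in eleven dimensions}

We treat the two spaces AdS$_{d+1}\times S^n$ together, with the notation
\begin{equation}
\begin{array}{c|c|ccccc}
 & G & d & n & a & b & \gamma\\ \hline
\mathrm{AdS}_4\times S^7 & \mathrm{OSp}(8|4) & 3&7&2&4&+1\\
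\mathrm{AdS}_7\times S^4 & \mathrm{OSp}(8^*|4) & 6&4&4&2&-1
\end{array}
\end{equation}
The Lie superalgebra $\g$ has dimension $(38|32)$ and even part
so$(d,2)\oplus$so$(n+1)$. It acts on $V=V_A\oplus V_S$, where $V_A$ is a spinor of
so$(d,2)$ of dimension $2a$, taken to be even, and $V_S$ is a spinor of so$(n+1)$ of
dimension $2b$, taken to be odd. The supertrace
$\Str=\mathrm{Tr}_A-\mathrm{Tr}_S$ defines a nondegenerate form on $\g$. We take $G$
simply connected, so that time is not periodic, and we use the same letter for
$g\in G$ and its supermatrix.

Let $e_{0'},e_0$ be orthonormal timelike vectors in $R^{d,2}$, and let $f_1,f_2$ be
orthonormal vectors in $R^{n+1}$. Let $T_A$ and $T_S$ generate the rotations of
these two planes, with $T_Ae_{0'}=e_0$ and $T_Sf_1=f_2$. On the spinors they have
eigenvalues $\pm i/2$. Hence
\begin{equation}
\Str T_A^2=-\frac a2,\qquad \Str T_S^2=\frac b2,\qquad
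I\equiv2(T_A+T_S),\qquad I^2=-1. \label{I}
\end{equation}
Let $W$ be the eigenspace $I=+i$, of dimension $(a|b)$. The invariant bilinear form
$C$ vanishes on $W$ and identifies the other eigenspace with the dual $W^*$. The
group elements obey
\begin{equation}
g^{st}Cg=C,\qquad g^\dagger\eta g=\eta. \label{group}
\end{equation}
Here $\eta=-1$ on $W^*\cap V_A$ and $\eta=+1$ on the other three blocks, and
conjugation reverses the order of Grassmann factors. The eigenspaces of
$\mathrm{ad}\,I$ give
\begin{equation}
\g_{\mathbb C}=\g_-\oplus \mathrm{gl}(W)\oplus\g_+ . \label{grading}
\end{equation}
The subalgebra $\g_+$ maps $W^*$ to $W$ and annihilates $W$, and $\g_-$ does the
reverse. Both are abelian, of dimension $(9|8)$. As a gl$(W)$ module, $\g_+$ is the
graded symmetric square of $W$ for $d=3$ and the graded antisymmetric square for
$d=6$. The real elements of gl$(W)$ form u$(a|b)$.

The supergravity superspace is $G/(\mathrm{Spin}(d,1)\times\mathrm{Spin}(n))$, and
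its supervielbein is the coset part of the Cartan form, to all orders in the 32
fermions \cite{coset}. Let $g(x,\theta)$ be a coset representative, let
$\omega=g^{-1}\dot g$, and let $\omega_0$ be the block diagonal part of $\omega$,
acting on vectors. If AdS has radius 1 and the sphere has radius $1/\nu$, the vector
supervielbein is $(\omega_0e_{0'},\,\nu^{-1}\omega_0f_1)$. The Brink-Schwarz
Lagrangian \cite{bs} in first order form is therefore
\begin{equation}
L_1=P\cdot\omega_0e_{0'}+K\cdot\omega_0f_1-\tfrac12A^{22}\left(P^2+\nu^2K^2\right),
\qquad P\cdot e_{0'}=K\cdot f_1=0. \label{L1}
\end{equation}
Supergravity requires $\nu=1/2$ for $d=3$ and $\nu=2$ for $d=6$, so $\nu=a/b$ in
both cases. For the moment we leave $\nu>0$ free.

The angular momentum on the sphere is $\ell=|K|$. We take as classical phase space
the region of positive energy with $\ell>0$. It is open and dense among the future
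directed null momenta.

\section{2T formulation on a cone}

Introduce canonical pairs $(X,P)$ in $R^{d,2}$ and $(Y,K)$ in $R^{n+1}$, a total of
$11+2$ dimensions. We take $Y\neq0$, and $X$ in the universal cover of the region
$X^2<0$. Define
\begin{equation}
m^2=X^2P^2-(X\cdot P)^2,\qquad \ell^2=Y^2K^2-(Y\cdot K)^2 .
\end{equation}
With $X_1=X$ and $X_2=P$, our Sp$(2,R)$ generators are $Q_{ij}=X_i\cdot X_j+q_{ij}$,
where
\begin{equation}
q_{11}=Y^2,\qquad q_{12}=Y\cdot K,\qquad q_{22}=K^2+(\nu^2-1)\frac{\ell^2}{Y^2}.
\label{q}
\end{equation}
In terms of $r=|Y|$ these are $r^2$, $rp_r$ and $p_r^2+\nu^2\ell^2/r^2$. They close
into sp$(2,R)$, as in conformal mechanics, because $\ell$ commutes with $r$ and
$p_r$. They describe the conical metric $dX^2+dr^2+\nu^{-2}r^2d\Omega_n^2$, which
belongs to the class of 2T backgrounds of \cite{emgrav}. The flat model is $\nu=1$.

Since $\det q=\nu^2\ell^2$ and $\det(Q-q)=m^2$, we have the off-shell identity
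\begin{equation}
m^2-\nu^2\ell^2=\tfrac12\,Q_{ij}N^{ij},\qquad
N^{ij}\equiv\varepsilon^{ii'}\varepsilon^{jj'}\left(Q_{i'j'}-2q_{i'j'}\right).
\label{ideal}
\end{equation}

The Lagrangian is
\begin{equation}
L_2=P\cdot\dot X+K\cdot\dot Y-\tfrac12A^{ij}Q_{ij}+\Str(\Lambda\,\omega),
\qquad \omega=g^{-1}\dot g, \label{L2}
\end{equation}
where $g(\tau)$ is now an arbitrary element of $G$. The block diagonal supermatrix
$\Lambda=\Lambda_A+\Lambda_S\in\g$ contains the two angular momenta. It is defined by
\begin{equation}
\Str(\Lambda\xi)=P\cdot\xi X+K\cdot\xi Y\qquad
\text{for all }\xi\in\mathrm{so}(d,2)\oplus\mathrm{so}(n+1). \label{Lambda}
\end{equation}
If $Y,K$ are omitted, (\ref{L2}) is the model of \cite{bars}, whose group element is
the inverse of ours.

Suppose that $X,P$ span the oriented plane $(e_{0'},e_0)$ and $Y,K$ span the
oriented plane $(f_1,f_2)$. Then $\Str(\Lambda T_A)=-m$ and $\Str(\Lambda T_S)=\ell$,
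and the other components vanish. By (\ref{I}),
\begin{equation}
\Lambda=\frac{2m}{a}T_A+\frac{2\ell}{b}T_S . \label{standard}
\end{equation}
It follows that
\begin{equation}
\Lambda_A^2=-\frac{m^2}{a^2}\ \text{ on }V_A,\qquad
\Lambda_S^2=-\frac{\ell^2}{b^2}\ \text{ on }V_S. \label{squares}
\end{equation}
By covariance (\ref{squares}) holds on an open set of $(X,P,Y,K)$. Being polynomial,
it holds everywhere.

The action is invariant under global left multiplication of $g$ by $G$. It has local
Sp$(2,R)$ symmetry, because the rotationally invariant $Q_{ij}$ commute with
$\Lambda$. It is also invariant under
\begin{equation}
g\to gh^{-1},\qquad (X,P,Y,K)\to h\,(X,P,Y,K), \label{local}
\end{equation}
for any $h(\tau)$ in the bosonic subgroup. Indeed $\Lambda\to h\Lambda h^{-1}$, and
the terms containing $h^{-1}\dot h$ cancel by (\ref{Lambda}).

For kappa symmetry, let $\kappa(\tau)$ be an arbitrary fermionic element of $\g$.
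Keep $X,P,Y,K$ fixed and vary
\begin{equation}
\delta g=g\,\xi,\qquad \xi=[\Lambda_A-\Lambda_S,\kappa],\qquad
\delta A^{ij}=\frac1{a^2}\Str(\kappa\,\omega)\,N^{ij}. \label{kappa}
\end{equation}
Then $\delta\omega=\dot\xi+[\omega,\xi]$, and $\Str(\Lambda\dot\xi)=0$ because $\xi$
is off-diagonal. The operators $\mathrm{ad}\,\Lambda_A$ and $\mathrm{ad}\,\Lambda_S$
commute, and on off-diagonal matrices their squares are the numbers (\ref{squares}).
Therefore $[\Lambda,\xi]=-(m^2/a^2-\ell^2/b^2)\kappa$. Using (\ref{ideal}) we find
\begin{equation}
\delta L_2=-\Str\big([\Lambda,\xi]\,\omega\big)-\tfrac12\delta A^{ij}Q_{ij}
=\ell^2\left(\frac{\nu^2}{a^2}-\frac1{b^2}\right)\Str(\kappa\,\omega).
\end{equation}
Thus (\ref{kappa}) is an off-shell symmetry when $\nu=a/b$.

We now fix gauges. The generator $Q_{12}$ rescales coordinates and momenta
oppositely, and $Q_{11}$ shifts $(P,K)$ by a multiple of $(X,Y)$. These two
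transformations set $Y^2=1$ and $Y\cdot K=0$, globally and uniquely. The constraints
become
\begin{equation}
X^2=-1,\qquad X\cdot P=0,\qquad P^2+\nu^2K^2=0 .
\end{equation}
The symmetry (\ref{local}) can then be used in two ways.
\begin{itemize}
\item {\it Superspace gauge.} Set $X=e_{0'}$ and $Y=f_1$. The first two terms of
(\ref{L2}) vanish. The remaining local
$\mathrm{Spin}(d,1)\times\mathrm{Spin}(n)$ brings $g$ to the form $g(x,\theta)$. By
(\ref{Lambda}), $L_2$ is then exactly the Brink-Schwarz Lagrangian (\ref{L1}).

\item {\it Twistor gauge.} Set $X=e_{0'}$ and $Y=f_1$ again, solve the last
constraint, and use the remaining local symmetry to set $P=\nu\ell\,e_0$ and
$K=\ell f_2$. Only $\ell$ and $g$ are left:
\begin{equation}
L_2=\ell\,\Str\big(\Lambda_1\,g^{-1}\dot g\big),\qquad
\Lambda_1=\frac{2\nu}{a}T_A+\frac2bT_S . \label{L3}
\end{equation}
\end{itemize}

The second gauge lets us count all the remaining gauge symmetries. They are the null
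directions of $d\Theta$, where $\Theta=\ell\Str(\Lambda_1g^{-1}dg)$. On two
variations $(\delta\ell,\,\delta g=g\xi)$ and $(\delta\ell',\,\delta'g=g\xi')$ this
two-form has the value
\[
\delta\ell\,\Str(\Lambda_1\xi')-\delta\ell'\,\Str(\Lambda_1\xi)
-\ell\,\Str\big([\Lambda_1,\xi]\,\xi'\big).
\]
A null direction therefore satisfies $\Str(\Lambda_1\xi)=0$ and
$\delta\ell\,\Lambda_1=\ell\,[\Lambda_1,\xi]$. Multiplying the last equation by
$T_S$ and taking the supertrace gives $\delta\ell=0$. So the null directions are
\begin{equation}
\delta\ell=0,\qquad [\Lambda_1,\xi]=0,\qquad \Str(\Lambda_1\xi)=0. \label{null}
\end{equation}
On the 32 fermions $\mathrm{ad}\,\Lambda_1$ has the four eigenvalues
$\pm i(\nu/a\pm1/b)$, each $ab=8$ times. We conclude that {\it the model has 16
fermionic gauge symmetries if $\nu=a/b$, and none otherwise}. This explains the
failure of the flat model, and it reproduces the supergravity radii from the
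worldline alone.

From now on $\nu=a/b$, so that $\Lambda_1=I/b$.

\section{Supertwistors, wavefunctions, oscillators}

The blocks of $\xi\in\g$ acting within $W$ and within $W^*$ have opposite
supertraces, so
\begin{equation}
\Str(I\xi)=2i\,\Str_W\xi . \label{StrI}
\end{equation}
Hence the solutions of (\ref{null}) form su$(a|b)$, of dimension $(19|16)$. Its even
part consists of su$(a)=$ so$(d)$, su$(b)=$ so$(n-1)$, and $T_A+\nu T_S$, which
moves the particle along its null geodesic.

We also need the corresponding subgroups of $G$. Write U$(a|b)$ and SU$(a|b)$ for
the connected subgroups with these algebras. The bosonic elements of U$(a|b)$ are
$e^{tT_A}e^{\varphi T_S}h$ with $h\in\mathrm{Spin}(d)\times\mathrm{Spin}(n-1)$. Such
an element determines $t$ as a real number and $\varphi$ modulo $2\pi$, so there is
a character
\begin{equation}
\chi=e^{i(\varphi-\nu t)}=(\mathrm{Ber}_W)^{-2/b}. \label{chi}
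\end{equation}
Its kernel is connected, because $e^{2\pi T_S}=-1$ lies in $\mathrm{Spin}(n-1)$.
Thus SU$(a|b)=\ker\chi$ is closed, and the physical phase space is globally
\begin{equation}
\mathcal P=R_+\times G/\mathrm{SU}(a|b),\qquad
\dim\mathcal P=(39|32)-(19|16)=(20|16). \label{P}
\end{equation}
It is a bundle over the coadjoint orbit $G/\mathrm U(a|b)$. The fiber coordinates
are $\ell$ and its conjugate angle, of period $2\pi$. Coadjoint orbits were used
for a superparticle in AdS$_2$ in \cite{heinze}.

\subsection{The supertwistor action}

Let $u=g|_W$ be the $12\times6$ supermatrix formed by the $W$ columns of $g$, and
define
\begin{equation}
Z=\sqrt\rho\;u,\qquad \bar Z=Z^\dagger\eta,\qquad \rho=\frac{2\ell}{b}. \label{Z}
\end{equation}
The first $a$ columns of $Z$ are ordinary supertwistors. The other $b$ have reversed
statistics, a feature already met in AdS$_5\times S^5$ \cite{string,uvarov}. From
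(\ref{group}),
\begin{equation}
\bar ZZ=\rho\,1_W,\qquad Z^{st}CZ=0. \label{constraints}
\end{equation}
The block of $\omega$ within $W$ is $\bar u\dot u$. So (\ref{L3}) and (\ref{StrI})
give $L_2=i\rho\Str(\bar u\dot u)$, which is
\begin{equation}
L_2=\frac i2\Str\big(\bar Z\dot Z-\dot{\bar Z}Z\big). \label{LZ}
\end{equation}
Here $\rho>0$ is not fixed, so only the supertraceless part of $\bar ZZ$ is
constrained.

There are no further constraints. To see this, consider all solutions of $\bar uu=1$,
$u^{st}Cu=0$. With the fermions set to zero, a solution is a pair of orthonormal
frames of maximal isotropic planes in $V_A$ and $V_S$. The group
Sp$(4,R)\times$O$(8)$, respectively SO$^*(8)\times$USp$(4)$, acts simply
transitively on such pairs. At $u=1|_W$ the independent constraints have linearly
independent differentials. These say that the $W$ block of $\delta u$ is
anti-Hermitian and that its $W^*$ block lies in $\g_-$. Such $\delta u$ are exactly
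the $W$ columns of real elements of $\g$, and they determine these elements. By the
inverse function theorem, $g\mapsto u$ is an isomorphism from the connected matrix
supergroup onto the solution space for $d=6$, and onto one of its two components
for $d=3$. We keep that component.

For $d=6$ the character (\ref{chi}) is a function of the supermatrix, so $Z$
determines a point of $\mathcal P$. For $d=3$ it involves a square root, and $Z$
must be supplemented by a sign. The two signs are exchanged by the antipodal map of
$S^7$, which has a lift acting trivially on $V$.

With this understood, {\it the superparticle (\ref{L1}) and the supertwistor model
(\ref{constraints}), (\ref{LZ}) are gauge equivalent}. The gauge transformation
between them is the incidence relation
\begin{equation}
Z=\sqrt{2|K|/b}\;\;g(x,\theta)\,h(P,K)\big|_W ,
\end{equation}
where $h(P,K)\in\mathrm{Spin}(d,1)\times\mathrm{Spin}(n)$ takes
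$(\nu\ell e_0,\ell f_2)$ to $(P,K)$. Different choices of $h$ differ by a gauge
transformation.

As a check, $Z$ has $(80|64)$ real components. There are $(19|16)$ first class
constraints, which generate SU$(a|b)$, and $Z^{st}CZ=0$ gives $(22|16)$ real second
class constraints. This leaves $(20|16)$, in agreement with (\ref{P}). The bosonic
AdS block at fixed $\rho$ has the constraint structure found in \cite{ced}.

\subsection{The physical states}

The second class constraints do not have to be eliminated by Dirac brackets. Let
$R(\xi)$ be the derivative along $\delta g=g\xi$, extended to complex $\xi$ and to
the enveloping algebra. The vector fields $\partial_\ell$ and $R(\g_+)$ span a
$G$-invariant involutive distribution on $\mathcal P$ of complex dimension $(10|8)$.
The form $\Theta$ vanishes on it, and hence so does $d\Theta$. It is therefore a
polarization.

Wavefunctions are annihilated by $d-i\Theta$ along the polarization. This means that
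they are independent of $\ell$, and are functions $\psi(g)$ obeying
\begin{equation}
R(\xi)\,\psi=0\qquad\text{for all }\xi\in\mathrm{sl}(W)\oplus\g_+ . \label{wave}
\end{equation}
The group $G$ acts by left translation, the energy is $E=-iT_A$ in this action, and
$\hat\ell=-iR(T_S)$. No ordering constants can be inserted in (\ref{wave}). They
would have to vanish on all brackets, and $\mathrm{sl}(W)\oplus\g_+$ is spanned by
its own brackets. In particular, kappa symmetry forbids a shift of the mass shell.

Since $e^{2\pi T_S}\in\mathrm{SU}(a|b)$, an eigenvalue $k$ of $\hat\ell$ is an
integer. From here on $\rho$ denotes the number $2k/b$. Using $\Str_WT_S=-ib/2$, an
eigenfunction obeys
\begin{equation}
R(\g_+)\psi=0,\qquad R(\xi)\psi=-\rho\,(\Str_W\xi)\,\psi\quad
\text{for }\xi\in\mathrm{gl}(W). \label{wavek}
\end{equation}
These are the Cauchy-Riemann equations for a section of a line bundle over
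$G/\mathrm U(a|b)$, which is a connected open set in the complex Grassmannian of
isotropic $(a|b)$ planes in $V$. In twistor language $\psi$ extends to a holomorphic
function on $Z^{st}CZ=0$, $\bar ZZ>0$, with
$\psi(Zh)=(\mathrm{Ber}\,h)^{-\rho}\psi(Z)$. It is double valued if $d=3$ and $k$ is
odd.

We solve (\ref{wavek}) with oscillators. For $k\geq0$ take creation operators
$\zeta^\dagger_{\alpha c}$. The index $\alpha=1,\dots,6$ labels a basis of $W$, and
the oscillator is bosonic for $\alpha\leq a$ and fermionic otherwise. The index
$c=1,\dots,2\rho$ labels the defining representation of O$(k)$ for $d=3$, or of
USp$(2k)$ for $d=6$, with invariant tensor $\Omega^{cc'}$. The Fock space carries a
unitary representation $U$ of $G$ \cite{gw,gnw}, in which
\begin{equation}
\g_+:\ \ \Omega^{cc'}\zeta^\dagger_{\alpha c}\zeta^\dagger_{\beta c'},\qquad\quad
\xi\in\mathrm{gl}(W):\ \ \sum_c\zeta_c^\dagger\,\xi\,\zeta_c+\rho\,\Str_W\xi ,
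\label{osc}
\end{equation}
and $\g_-$ acts by the conjugate bilinears. The energy is $\nu k$ plus half the
number of bosonic quanta, so each energy level is finite dimensional. Let
$\mathcal H_k$ be the space of O$(k)$ or USp$(2k)$ singlets with finitely many
quanta. We will prove the following statement.

\medskip\noindent
{\it Equations (\ref{wavek}) have no nonzero solution for $k<0$. For $k\geq0$ the map
\begin{equation}
v\ \longmapsto\ \psi_v(g)=\langle0|\,U(g)^{-1}|v\rangle \label{map}
\end{equation}
is an isomorphism of $\g$ modules from $\mathcal H_k$ onto the span of the solutions
of definite energy.}
\medskip

We need two facts from invariant theory. Let $S(\g_-)$ be the graded polynomial
algebra generated by $\g_-$. Let $\mathcal N_k\subset S(\g_-)$ be the ideal of
polynomials that vanish when the oscillator bilinears are substituted.
\begin{itemize}
\item[(i)] $\mathcal H_k$ is obtained by applying polynomials in $\g_+$ to
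$|0\rangle$.
\item[(ii)] $\mathcal N_k$ is generated by its elements of degree $k+1$, and these
form an irreducible gl$(W)$ module.
\end{itemize}
For purely even $W$ of large dimension these are the first and second fundamental
theorems for the orthogonal and symplectic groups \cite{goodman}. The generators in
(ii) are the minors of order $k+1$, with Young diagram $(2^{k+1})$, or the Pfaffians
of order $2k+2$, with diagram $(1^{2k+2})$.

The graded case follows from the even one. In degree $N$ in the oscillators, the
generation statements in (i) and (ii) assert that certain sequences of maps, built
from permutations of $N$ tensor factors, are exact. By Schur-Weyl duality in
dimension at least $N$, the underlying sequences of $S_N$ modules are exact. The
functor $M\mapsto(M\otimes W^{\otimes N})^{S_N}$ is exact for graded $W$ as well. It
also takes an irreducible $S_N$ module to an irreducible gl$(W)$ module or to zero
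\cite{berele}. This gives (i) and (ii).

By (i) and the definition of $\mathcal N_k$, the pairing
\begin{equation}
(p,v)\ \longmapsto\ \langle0|\,p\,|v\rangle,\qquad
p\in S(\g_-)/\mathcal N_k,\quad v\in\mathcal H_k, \label{pairing}
\end{equation}
is nondegenerate at each energy level. The function (\ref{map}) obeys (\ref{wavek}),
because $\langle0|\g_+=0$ and $\langle0|\xi=\rho(\Str_W\xi)\langle0|$. The map
intertwines the actions of $\g$. It is injective, because the derivatives
$(R(p)\psi_v)(1)$ are, up to sign, the numbers (\ref{pairing}).

It remains to show that there are no other solutions. This is where compactness of
the sphere enters. Let $y\in\g_-$ be the root vector of so$(n+1)$ represented by
\[
y=\sum_{c=1}^k\zeta_{5c}\,\zeta_{6c}\quad(d=3),\qquad\quad
y=\sum_{c=1}^k\zeta_{6c}\,\zeta_{6,c+k}\quad(d=6),
\]
where for $d=6$ the tensor $\Omega$ pairs $c$ with $c+k$. As an element of $\g_-$,
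$y$ does not depend on $k$. Its coroot $H$, with $[H,y]=2y$, acts on $W$ as $-1$ on
the last two basis vectors for $d=3$, as $-1$ on the last one for $d=6$, and as zero
on the rest. In both cases $\Str_WH=b/2$.

Let $\psi\neq0$ solve (\ref{wavek}). Then $R(H)\psi=-k\psi$. The root vector opposite
to $y$ lies in $\g_+$ and annihilates $\psi$. So $\psi$ is a lowest weight vector for
the right action of a compact SU$(2)$. The Peter-Weyl theorem, applied on each coset
$g\,\mathrm{SU}(2)$, gives
\begin{equation}
k\geq0,\qquad R(y)^{k+1}\psi=0. \label{su2}
\end{equation}

Now consider the set of $p\in S(\g_-)$ with $R(p)\psi=0$. It is an ideal, because
$\g_-$ is abelian. It is stable under gl$(W)$, because $\psi$ is an eigenvector of
gl$(W)$. By (\ref{su2}) it contains $y^{k+1}$. On the other hand, the oscillator
expression for $y$ is a sum of $k$ commuting terms of square zero. So $y^{k+1}$ is a
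nonzero element of $\mathcal N_k$ of degree $k+1$. By (ii) our ideal contains all of
$\mathcal N_k$.

Consequently $p\mapsto(R(p)\psi)(1)$ is a linear functional on
$S(\g_-)/\mathcal N_k$. Suppose that $\psi$ has energy $E$. Comparing the left and
right derivatives of $R(p)\psi$ along $T_A$ at $g=1$ shows that the functional is
supported on the $p$ that lower the energy by $E-\nu k$. By nondegeneracy of
(\ref{pairing}), there is a $v\in\mathcal H_k$ such that $R(p)(\psi-\psi_v)$ vanishes
at $g=1$ for every $p$. The holomorphic section $\psi-\psi_v$ then has zero Taylor
series at a point of a connected supermanifold, so $\psi=\psi_v$. This completes the
proof.

Each $\mathcal H_k$ is irreducible. Indeed, by (\ref{pairing}) a nonzero submodule
contains a vector with a vacuum component. It then contains the vacuum, which is the
only state with its eigenvalue of $I$, and the vacuum generates $\mathcal H_k$. The
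invariant inner product is thus unique up to scale, and the Fock product shows that
it is positive. The Hilbert space of the superparticle is the completion of
\begin{equation}
\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2\oplus\cdots . \label{spectrum}
\end{equation}

The lowest states of $\mathcal H_k$ are AdS scalars in the symmetric traceless tensor
of rank $k$ of SO$(n+1)$. Their energy is $k/2$ in AdS$_4$ and $2k$ in AdS$_7$.
According to \cite{gw,gnw}, the propagating modes of eleven-dimensional supergravity
on these spaces are the multiplets generated from the Fock vacuum for
$k=2,3,\dots$, each taken once. These are precisely our $\mathcal H_k$ with
$k\geq2$. The superparticle has two more sectors, which are not bulk modes: the
trivial representation $\mathcal H_0$ and the singleton $\mathcal H_1$.

The use of holomorphy on a compact internal space to shorten a multiplet is familiar
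from harmonic superspace, where these multiplets appear as analytic superfields
\cite{ferrara}. Here the analyticity conditions come from the worldline action.

\subsection{The global current}

We finally derive the spectrum without choosing a polarization. The Noether charge
of $G$ and its classical constraint are
\begin{equation}
J=g\Lambda g^{-1}=i\left(Z\bar Z-\frac{\ell}{b}\right),\qquad
J^2=-\frac{\ell^2}{b^2}\,1 . \label{J}
\end{equation}
Following the covariant approach of \cite{bars,hidden}, we ask which representations
satisfy the quantum version of $J^2\propto1$. Quadratic identities of this kind also
arise for Yangians. They were studied for a single set of super-oscillators in
\cite{fuksa}, and for orthogonal and symplectic algebras in \cite{kk}.

Choose a weight basis of $V$, labelled in the order $1,\dots,6,-6,\dots,-1$, and
write $r\prec s$ if $r$ comes before $s$. The positive labels span $W^*$, with the
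first $a$ in $V_A$, and the negative labels give the dual basis of $W$. Put
$\sigma_r=-1$ on $V_A$ and $\sigma_r=+1$ on $V_S$, so that $\sigma_r=\gamma$ on the
orthogonal block. Let $M_{rs}$ be the matrix units, and let
$F_{rs}=M_{rs}\pm M_{-s,-r}$, with the sign that puts it in $\g_{\mathbb C}$. Then
$F_{-r,-r}=-F_{rr}$, and
\begin{equation}
[F_{rs},F_{sr}\}=F_{rr}-\sigma_r\sigma_sF_{ss}\quad(s\neq\pm r),\qquad
[F_{r,-r},F_{-r,r}]=2(1-\gamma\sigma_r)F_{rr}. \label{comm}
\end{equation}
Up to supertransposition and a constant factor, the quantum current is the operator
matrix $\mathcal J_{rs}=\sigma_rF_{rs}$. Its powers are tensor operators: the maps
$M_{rs}\mapsto\sigma_r(\mathcal J^p)_{rs}$ commute with the adjoint action of $\g$.

We have $\mathrm{End}\,V=\mathbb C\oplus\g_{\mathbb C}\oplus\mathfrak m$, where
$\mathfrak m$ consists of the supertraceless matrices whose symmetry under $C$ is
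opposite to that of $\g$. The quadratic Casimir has distinct values on the three
summands, in the ratio $0:1:2$. Two covariant orderings of $J^2$ differ by an
equivariant map from $\mathrm{End}\,V$ to $\mathbb C\oplus\g_{\mathbb C}$, hence by a
combination of $1$ and $\mathcal J$. In an irreducible representation, every
covariant ordering of the constraint therefore has the form
\begin{equation}
\mathcal J^2=\alpha\,\mathcal J+\beta \label{quad}
\end{equation}
with numbers $\alpha,\beta$. By a positive energy representation we mean one with a
finite dimensional lowest energy level. We claim the following.

\medskip\noindent
{\it An irreducible unitary positive energy representation of $\g$ obeys
(\ref{quad}) for some $\alpha,\beta$ if and only if it is one of the $\mathcal H_k$
or, for $d=3$, the image of one of them under a reflection in \textup{O}$(8)$.}
\medskip

The $F_{rs}$ with $r\prec s$ either lower the energy or are raising operators of
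u$(a)\oplus$so$(n+1)$. So there is a weight vector annihilated by all of them, and
its weight determines the representation. Let $\mu_r=-\mu_{-r}$ be its eigenvalue of
$\mathcal J_{rr}$. In this state (\ref{comm}) gives
\begin{equation}
\langle(\mathcal J^2)_{rr}\rangle=\mu_r^2+\sum_{s\succ r}\sigma_s(\mu_r-\mu_s)
-\begin{cases}2\gamma\mu_r,& r>0,\\ 0,& r<0.\end{cases} \label{diag}
\end{equation}
Average the entries $r=j$ and $r=-j$ of (\ref{quad}). The term with $\alpha$ drops
out, and we obtain $\beta=\beta_j$ for $j=1,\dots,6$, where
\begin{equation}
\beta_j=\mu_j^2+\Big(\sum_{s=j}^6\sigma_s-\gamma\Big)\mu_j
+\sum_{s=1}^{j-1}\sigma_s\mu_s .
\end{equation}
The differences factorize:
\begin{equation}
\beta_j-\beta_{j+1}=(\mu_j-\mu_{j+1})(\mu_j+\mu_{j+1}+c_j),\qquad
c_j=\sum_{s=j+1}^6\sigma_s-\gamma . \label{factor}
\end{equation}
Explicitly, $(c_1,\dots,c_5)=(2,3,2,1,0)$ for $d=3$ and $(0,1,2,3,2)$ for $d=6$.

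Next we use unitarity. For $j\leq a$, the anticommutators
$\{F_{j,\pm6},F_{\pm6,j}\}$ have the form $-\{Q,Q^\dagger\}$. The sign depends only
on the real form, and can be read from (\ref{osc}). By (\ref{comm}) this gives
$\mu_j\geq|\mu_6|$. Dominance of the so$(n+1)$ weight gives
$\mu_3\geq\mu_4\geq\mu_5\geq|\mu_6|$ for $d=3$, and $\mu_5\geq\mu_6\geq0$ for $d=6$.
Thus the second factor in (\ref{factor}) is positive whenever $c_j>0$.

For $d=3$ this forces $\mu_1=\dots=\mu_5$, and the equation $j=5$ gives
$\mu_6=\pm\mu_5$. For $d=6$ it forces $\mu_2=\dots=\mu_6$, and the equation $j=1$
together with $\mu_1,\mu_2\geq0$ gives $\mu_1=\mu_2$. Integrality of the so$(n+1)$
weight makes the common value $k/2$ for $d=3$ and $k$ for $d=6$, with $k$ a
nonnegative integer. By (\ref{osc}), the Fock vacuum has $\mu_j=\rho$ for all $j$. So
the representation is $\mathcal H_k$, or its image under the reflection
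$6\leftrightarrow-6$. The reflection also exchanges the two components of
(\ref{constraints}), which the condition $J^2\propto1$ cannot tell apart.

Conversely, consider $\mathcal J^2$ in $\mathcal H_k$. Its component along
$\mathbb C$ is the Casimir operator, which is a number. Its component along $\g$
vanishes classically, so it is a multiple of $\mathcal J$. The components along
$\mathfrak m$ span a space $\mathcal S$ of operators that is stable under brackets
with $\g$.

The zero weight part of $\mathcal S$ is spanned by operators whose vacuum
expectation values are (\ref{factor}), and these vanish. Hence
$\langle0|\mathcal S|0\rangle=0$. A general matrix element is a sum of terms
$\langle0|p\,O\,p'|0\rangle$, with $O\in\mathcal S$ and with $p,p'$ polynomials in
$\g_-,\g_+$ respectively. Move $p$ to the right of $O$, rewrite the resulting ket as
a polynomial in $\g_+$ acting on the vacuum, and move that polynomial to the left.
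Only vacuum expectation values of elements of $\mathcal S$ remain. So $\mathcal S$
vanishes on $\mathcal H_k$, which proves the claim.

Since $b-a=2\gamma$, we have $\beta=\beta_1=\rho(\rho+\gamma)$. The entry $r=-1$ of
(\ref{diag}) gives $\rho^2=-\alpha\rho+\beta$, so $\alpha=\gamma$ when $k>0$. For all
$k$ the exact quantum constraint is
\begin{equation}
(\mathcal J+\rho)(\mathcal J-\rho-\gamma)=0\qquad\text{on }\mathcal H_k .
\end{equation}
This is a recursion relation for the Casimirs
$C_p=\sum_r\sigma_r(\mathcal J^p)_{rr}$. With $C_0=4\gamma$ and $C_1=0$ its solution
is
\begin{equation}
C_p=4\gamma\;\frac{\rho\,(\rho+\gamma)^p+(\rho+\gamma)(-\rho)^p}{2\rho+\gamma}.
\end{equation}
In particular $C_2=k(k+2)$ on AdS$_4\times S^7$ and $C_2=-4k(k-1)$ on
AdS$_7\times S^4$.

\section{Discussion and generalizations}

The differences from AdS$_5\times S^5$ in the geometry and in the Casimirs have one
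source. There the two spinors have equal dimensions. The condition $\nu=a/b$ then
makes the cone flat, and $\Str1=0$ makes all the Casimirs vanish, as found in
\cite{hidden}. In eleven dimensions $a\neq b$, so the 2T space is curved and the
Casimirs depend on the Kaluza-Klein level. The gauge algebra su$(2|4)$ is the same
for both vacua. It is the algebra known from their common plane wave limit
\cite{plane}, although no limit has been taken here.

In \cite{bars} and \cite{abt} the oscillators are the quantized supertwistors
themselves, and their number fixes the level at $k=1$ and $k=2$. In the present
model the number of supertwistors is always six. The number of oscillator families
is set by the eigenvalue of the angular momentum on the sphere, which is why one
action contains the whole tower. The second class constraints noted in \cite{ced}
persist, but they split into two conjugate halves, and one half can be imposed on
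wavefunctions.

The construction commutes with $G$. It therefore applies also to the quotient of the
sphere by a finite subgroup of $\mathrm{Spin}(n+1)$ that acts freely, for which one
keeps the invariant states in (\ref{spectrum}).

We have considered only the free particle and only two gauges. Other Sp$(2,R)$
gauges of (\ref{L2}) should give further 1T systems with hidden OSp$(8|4)$ or
OSp$(8^*|4)$ symmetry. Vertex operators in the variables $Z$, which would be needed
to describe interactions, remain to be constructed.

\end{document}
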